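\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{THMMAIN}{Theorem \ref{theorem:obstruction}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[THM]

\title{A Short Proof of the Characterization \\ of Special Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodlaender, Kratsch, Kreuzen, Kwon and Ok characterized the graphs of \emph{special treewidth} at most two by six forbidden minors. In this paper, we give a short and self-contained proof of their theorem. For one direction, we relax special tree decompositions to \emph{tame} ones, which are inherited by minors, so that only the six graphs themselves have to be examined. For the other direction, we show that every minimal arc cut off from a longest cycle of a block can serve as the start of a path decomposition. This single statement bounds the pathwidth of the block and also determines where the block can be attached.
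\end{abstract}

\section{Introduction}
\label{section:introduction}

\emph{Special treewidth} is a parameter between treewidth and pathwidth. It is defined by rooted tree decompositions in which the bags containing any one vertex lie on a path running towards the root. Courcelle~\cite{Courcelle2012} introduced it to simplify the automata used for checking monadic second-order properties, and he asked for forbidden configurations for special treewidth at most $k$. For $k=1$ the class consists of the forests~\cite{Courcelle2012}, and for $k\ge 3$ it is not minor closed~\cite{BKKKO}. The remaining case was settled by Bodlaender, Kratsch, Kreuzen, Kwon and Ok~\cite{BKKKO}, following a conference paper by the first three of these authors~\cite{BKK13}. The graphs in their theorem are described in Figure~\ref{figure:graphs} and Section~\ref{subsection:graphs}.

\begin{THMMAIN}
The graphs of special treewidth at most two are exactly the graphs that contain none of $K_4$, $D_3$, $S_3$, $G_1$, $G_2$, $G_3$ as a minor.
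\end{THMMAIN}

In this paper, we prove this theorem from the definitions. The only outside tools are Menger's theorem, the block tree, and the fact that every clique lies in a bag.

The proof in~\cite{BKKKO} treats the blocks by means of trees and paths of cycles~\cite{BK93,BF96}, characterizations of two further width parameters, and theorems of Farber~\cite{Farber83} and Panda~\cite{Panda99}. It then describes all connected graphs of special treewidth at most two as \emph{mamba trees}, by four exchange arguments on a decomposition of minimum total size. Closure under minors is deduced from that description.

Part of this route has a known shortcut. Bar\'at, Hajnal, Lin and Yang~\cite[Theorem 3.1]{BHLY} obtained the three obstructions for $2$-connected graphs of pathwidth two from a longest cycle, as did Bir\'o, Keller and Young~\cite[Lemma 3.2]{BKY}. The former paper also has a rooted version~\cite[Lemma 4.1]{BHLY}, proved by choosing a second cycle and distinguishing cases at the root. These results concern pathwidth, and they leave the analysis of special tree decompositions untouched.

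Our proof makes two simplifications, summarized in Table~\ref{table:overview}. First, it is observed in~\cite{BKKKO} that a bag of a special tree decomposition of width two shares two vertices with at most one child. We keep this property and drop the requirement of being special. The resulting \emph{tame} decompositions survive edge contraction, so the necessity of the six obstructions needs no structure theorem. Second, one statement about minimal arcs of a longest cycle yields the unrooted and the rooted result on blocks together.

The other ingredients are borrowed. Head vertices, the graphs $H_1$ and $H_2$, and the final induction on leaf blocks come from~\cite{BKKKO}. The use of a longest cycle, including Claim~\ref{claim:outside} and the two observations after it, comes from~\cite{BHLY,BKY}. The exchange that moves a given vertex onto the cycle appears in~\cite[Lemma 3.3]{BKY}.

\begin{table}[t]
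\begin{center}
\small
\begin{tabular}{|p{3.4cm}|p{5.1cm}|p{3.9cm}|}
\hline
Step & Earlier argument & This paper \\
\hline
Passing to minors & mamba trees \cite{BKKKO} & Lemma~\ref{lem:minor} \\
\hline
Blocks have pathwidth at most two & spaghetti and strongly chordal treewidth \cite{BKKKO} & Lemma~\ref{lem:vertical} \\
\hline
Restrictions at a cut vertex & four exchange arguments \cite{BKKKO} & the highest bag containing the vertex \\
\hline
Finding the rooted obstructions & cycle path models \cite{BKKKO}, or a second cycle and cases \cite{BHLY} & Claim~\ref{claim:minimal}, which also bounds the pathwidth \\
\hline
\end{tabular}
\end{center}
\caption{The steps that are replaced.}
\label{table:overview}
\end{table}

Section~\ref{section:preliminaries} fixes the terminology. In Section~\ref{section:tame}, we show that the six graphs are forbidden. Section~\ref{section:head} deals with $2$-connected graphs, and Section~\ref{section:obstruction} completes the proof. We close with some remarks in Section~\ref{section:conclusions}.

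\section{Preliminaries}
\label{section:preliminaries}

All graphs are finite and simple, and we identify an edge with the set of its two ends. We refer to Diestel~\cite{Diestel} for standard notions. We use Menger's theorem in the following form: in a $2$-connected graph, any two vertex sets of size at least two are joined by two disjoint paths. Here a path may consist of a single vertex.

\subsection{Tree Decompositions}

A \emph{tree decomposition} of a graph $G$ consists of a tree $T$ and a \emph{bag} $X_t\subseteq V(G)$ for each node $t$ of $T$. Every edge of $G$ must lie in a bag, and for every vertex $u$, the nodes whose bags contain $u$ must form a nonempty subtree $T_u$. The \emph{width} is the largest size of a bag minus one. If $T$ is a path, we speak of a \emph{path decomposition} and list the bags as $X_1,\ldots,X_r$.

In a rooted tree, drawn with the root on top, a path is \emph{vertical} if it joins a node to one of its ancestors or is a single node. A tree decomposition is \emph{special} if $T$ is rooted and every $T_u$ is a vertical path. The \emph{pathwidth} and the \emph{special treewidth} of $G$ are the least widths of a path decomposition and of a special tree decomposition of $G$, respectively. A path decomposition is special when rooted at its first bag.

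Every clique is contained in a bag~\cite[Chapter 12]{Diestel}. We also need the usual separation property.

\begin{LEM}\label{lem:separation}
Let $U$ be a connected set of vertices that meets $X_p$ and $X_q$. Then $U$ meets every bag on the path of $T$ from $p$ to $q$, and also the intersection of any two consecutive bags on this path.
\end{LEM}
\begin{proof}
Adjacent vertices have intersecting subtrees. So the union of the subtrees $T_u$ with $u\in U$ is connected, and it contains every node and every edge of the path from $p$ to $q$.
\end{proof}

\subsection{Head Vertices and the Six Graphs}
\label{subsection:graphs}

\begin{definition}[see \cite{BKKKO}]
A \emph{head vertex} of a graph is a vertex that belongs to the first bag of some path decomposition of width at most two.
\end{definition}

\begin{figure}[t]
\tikzset{v/.style={circle, draw, fill=black, inner sep=0pt, minimum width=3pt}}
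\begin{center}
\begin{tikzpicture}[scale=0.65, font=\small]
\node[v,label=left:$x$](x) at (0,0){};
\node[v,label=right:$y$](y) at (3,0){};
\foreach \i/\h in {1/1.2,2/0,3/-1.2}{
 \node[v,label=above:$a_{\i}$](a) at (1,\h){};
 \node[v,label=above:$b_{\i}$](b) at (2,\h){};
 \draw (x)--(a)--(b)--(y);}
\node at (1.5,-2.4){$D_3$};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=0.65, font=\small]
\node[v](p1) at (0,-1.2){}; \node[v](p2) at (0.75,0){};
\node[v](p3) at (1.5,1.2){}; \node[v](p4) at (2.25,0){};
\node[v](p5) at (3,-1.2){}; \node[v](p6) at (1.5,-1.2){};
\draw (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p1);
\draw (p2)--(p4)--(p6)--(p2);
\node at (1.5,-2.4){$S_3$};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=0.65, font=\small]
\node[v,label=below:$a$](a) at (0,-1.2){};
\node[v,label=left:$x$](x) at (0.75,0){};
\node[v,label=above:$v$](r) at (1.5,1.2){};
\node[v,label=right:$y$](y) at (2.25,0){};
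\node[v,label=below:$b$](b) at (3,-1.2){};
\node[v,label=below:$w$](w) at (1.5,-1.2){};
\draw (r)--(x)--(a)--(w)--(b)--(y)--(r);
\draw (x)--(w)--(y);
\node at (1.5,-2.4){$H_1$};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=0.65, font=\small]
\node[v,label=left:$x$](x) at (0,0){};
\node[v,label=right:$y$](y) at (3,0){};
\node[v,label=above:$v$](r) at (1.5,1.2){};
\draw (x)--(r)--(y);
\foreach \i/\h in {1/0,2/-1.2}{
 \node[v,label=below:$a_{\i}$](a) at (1,\h){};
 \node[v,label=below:$b_{\i}$](b) at (2,\h){};
 \draw (x)--(a)--(b)--(y);}
\node at (1.5,-2.4){$H_2$};
\end{tikzpicture}
\end{center}
\caption{Two of the obstructions, and the two blocks from which $G_1$, $G_2$ and $G_3$ are formed.}
\label{figure:graphs}
\end{figure}

We use the following graphs besides $K_4$; see Figure~\ref{figure:graphs}.
\begin{itemize}
\item $D_3$ is the union of three paths $xa_ib_iy$, for $i=1,2,3$.
\item $S_3$ is a cycle of length six with three chords that form a triangle.
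\item $H_1$ is the cycle $vxawby$ with the chords $xw$ and $wy$.
\item $H_2$ is the union of the paths $xa_1b_1y$, $xa_2b_2y$ and $xvy$.
\item $G_1$, $G_2$, $G_3$ are the three graphs that arise from two disjoint graphs, each a copy of $H_1$ or $H_2$, by identifying their vertices $v$.
\end{itemize}
A graph $B$ \emph{contains $H_i$ at} a vertex $z$ if deletions and contractions turn $B$ into $H_i$ in such a way that $z$ becomes the vertex $v$.

\section{Tame Tree Decompositions}
\label{section:tame}

In this section, we prove the forward direction of the theorem.

\begin{PROP}\label{prop:necessary}
None of $K_4$, $D_3$, $S_3$, $G_1$, $G_2$, $G_3$ is a minor of a graph of special treewidth at most two.
\end{PROP}

\begin{definition}
A rooted tree decomposition is \emph{tame} if it has width at most two and every node $t$ has at most one child $s$ with $\abs{X_s\cap X_t}\ge 2$.
\end{definition}

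\subsection{Minors and Blocks}

\begin{LEM}\label{lem:minor}
Every minor of a graph of special treewidth at most two has a tame tree decomposition.
\end{LEM}
\begin{proof}
In a special tree decomposition, the children of a node $t$ share pairwise disjoint sets with $X_t$. If $\abs{X_t}\le 3$, at most one of these sets has two or more vertices. So a special tree decomposition of width at most two is tame.

Tameness is clearly preserved when we delete an edge, or delete a vertex from the graph and from all bags. To contract an edge $uu'$, replace $u$ and $u'$ by the new vertex in all bags. This gives a tree decomposition in which no bag has grown. If the new vertex lies in two adjacent bags, then $u$ or $u'$ was in both of them, by Lemma~\ref{lem:separation}. Hence no intersection of adjacent bags has grown either.
\end{proof}

\begin{LEM}\label{lem:vertical}
Let $B$ be a $2$-connected subgraph of a graph with a tame tree decomposition. Then the tree has a vertical path $P$ such that
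\begin{enumerate}
\item any two consecutive bags of $P$ share at least two vertices of $B$, and
\item the bags of $P$, restricted to $V(B)$, form a path decomposition of $B$.
\end{enumerate}
\end{LEM}
\begin{proof}
For each edge of $B$, choose a node whose bag contains it, and let $P$ be the smallest subtree containing the chosen nodes. Every edge $st$ of $P$ lies between the nodes chosen for two edges $e$ and $f$. There are two disjoint paths from $e$ to $f$ in $B$, and both meet $X_s\cap X_t$ by Lemma~\ref{lem:separation}. This proves (1). By tameness, no node has two children in $P$, so $P$ is a vertical path. Its bags cover all edges and hence all vertices of $B$, which gives~(2).
\end{proof}

\subsection{Excluding the Six Graphs}

\begin{LEM}\label{lem:small}
The graphs $K_4$, $S_3$ and $D_3$ have pathwidth at least three, and $v$ is not a head vertex of $H_1$ or of $H_2$.
\end{LEM}
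\begin{proof}
The clique $K_4$ lies in a bag. For each other graph, suppose that $X_1,\ldots,X_r$ is a path decomposition of width at most two, with $v\in X_1$ in the case of $H_1$ and $H_2$. Every triangle is then a bag. We obtain contradictions from Lemma~\ref{lem:separation}.

\smallskip
\noindent\emph{The graph $S_3$.} Of the three outer triangles, the one in the middle of the sequence misses the common vertex of the other two.

\smallskip
\noindent\emph{The graph $H_1$.} By symmetry, the bag $\{x,a,w\}$ precedes the bag $\{w,b,y\}$. It lies between $X_1$ and $\{w,b,y\}$, but it misses the edge $vy$.

\smallskip
\noindent\emph{The graph $D_3$.} By symmetry, there are $t_1\le t_2\le t_3$ with $a_i,b_i\in X_{t_i}$. Then $X_{t_2}$ contains $a_2,b_2$ and meets both paths $a_1xa_3$ and $b_1yb_3$, so it has at least four vertices.

\smallskip
\noindent\emph{The graph $H_2$.} Let $X_{t_i}$ be the last bag containing both $a_i$ and $b_i$, and assume $t_1\le t_2$. One of $a_1,b_1$, say $a_1$, occurs in no bag after $X_{t_1}$. So its neighbor $x$ occurs in $X_{t_1}$ or earlier. Then $X_{t_1}$ contains $a_1,b_1$ and meets both paths $xa_2$ and $vyb_2$, so it has at least four vertices.
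\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
By Lemma~\ref{lem:minor}, it suffices to show that none of the six graphs has a tame tree decomposition. For $K_4$, $D_3$ and $S_3$, this follows from Lemmas~\ref{lem:vertical} and~\ref{lem:small}.

Suppose that some $G_i$ has one, and let $t$ be the highest node whose bag contains the cut vertex $v$. Let $Y$ be the intersection of $X_t$ with the bag of its parent, or $Y=\emptyset$ if $t$ is the root. Since $v\notin Y$, one of the two blocks, say $B$, has at most one vertex in $Y$. Therefore the path $P$ given by Lemma~\ref{lem:vertical} for $B$ does not go from $t$ to its parent. But $P$ has a node $s$ with $v\in X_s$, and $s$ is $t$ or lies below $t$. So the top node of $P$ lies between $s$ and $t$, and its bag contains $v$. Thus $v$ is a head vertex of $B$, contrary to Lemma~\ref{lem:small}.
\end{proof}

\section{Head Vertices of $2$-Connected Graphs}
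\label{section:head}

The converse rests on the following proposition.

\begin{PROP}\label{prop:head}
Let $B$ be a $2$-connected graph with no $K_4$, $D_3$ or $S_3$ minor, and let $z\in V(B)$. Then $B$ has pathwidth at most two. Moreover, $z$ is a head vertex of $B$, or $B$ contains $H_1$ or $H_2$ at $z$.
\end{PROP}

\begin{proof}
Let $C$ be a longest cycle of $B$, chosen to contain $z$ if possible. An \emph{arc} is a path contained in $C$.

\begin{claim}\label{claim:outside}
Every vertex outside $C$ has exactly two neighbors. They lie on $C$ and are not consecutive on it.
\end{claim}
\begin{proof}
Suppose that some edge is disjoint from $C$. Two disjoint paths from this edge to $C$ extend it to a path of length at least three that meets $C$ exactly in its ends. As $C$ is longest, both arcs between these ends also have length at least three, and we obtain a $D_3$ minor. So all neighbors of a vertex outside $C$ lie on $C$. There are at least two of them by $2$-connectivity. Three would give a $K_4$ minor, and two consecutive ones would give a longer cycle.
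\end{proof}

A \emph{link} is a chord of $C$, or a path of length two whose middle vertex is outside $C$. By Claim~\ref{claim:outside}, $B$ is the union of $C$ and the links, and the links are internally disjoint. The two arcs between the ends of a link are its \emph{caps}. Every cap has length at least two. We observe the following.
\begin{enumerate}
\item[(a)] No two links \emph{cross}, that is, have four distinct ends that alternate on $C$. Otherwise $B$ has a $K_4$ minor.
\item[(b)] No three caps are pairwise edge-disjoint. Otherwise we obtain $S_3$ by contracting each of them to length two, each of their three links to an edge, and all remaining edges of $C$.
\end{enumerate}
Call an edge $e$ of $C$ \emph{free} if the caps contained in $C-e$ are totally ordered by inclusion.

\begin{claim}\label{claim:free}
Both ends of a free edge $e$ are head vertices.
\end{claim}
\begin{proof}
Starting from $A_1=C-e$, delete one end vertex at a time until a single edge remains. As $e$ is free, this can be done so that the resulting arcs $A_1\supset\cdots\supset A_m$ include all caps contained in $C-e$. Let $Z_i$ be the set of the two ends of $A_i$. Then
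\[ Z_1,\quad Z_1\cup Z_2,\quad Z_2,\quad \ldots,\quad Z_{m-1}\cup Z_m,\quad Z_m \]
is a path decomposition of $C$ of width two, with first bag $Z_1=e$. Every link has a cap in $C-e$, so its ends form one of the sets $Z_i$. In particular, all chords are covered. For each vertex $u$ outside $C$, insert the bag $Z_i\cup\{u\}$ directly after the set $Z_i$ of its two neighbors. The result is a path decomposition of $B$ of width two.
\end{proof}

\begin{claim}\label{claim:minimal}
Every edge $e$ of an inclusion-minimal cap $M$ is free.
\end{claim}
\begin{proof}
No link ends at an interior vertex of $M$: its other end cannot be on $M$, by minimality, and cannot be off $M$, by (a). Hence every cap in $C-e$ is edge-disjoint from $M$. By (b), any two such caps share an edge. They are subpaths of the path $C-e$, so if neither contained the other, their links would cross, contrary to (a).
\end{proof}

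If there is no link, then $B=C$ and every edge is free, so we are done by Claim~\ref{claim:free}. Otherwise, the two caps of a link contain minimal caps $M$ and $M'$, which are edge-disjoint. By Claims~\ref{claim:free} and~\ref{claim:minimal}, all vertices of $M$ and $M'$ are head vertices. In particular, $B$ has pathwidth at most two, and we may assume that $z$ lies on neither $M$ nor $M'$.

\smallskip
\noindent\emph{Case 1. $z$ lies on $C$.}
Contract $M$ and $M'$ to length two, and their links to edges. Contract the arc between $M$ and $M'$ that avoids $z$ to a single vertex, and the arcs from $z$ to $M$ and from $z$ to $M'$ to single edges. This shows that $B$ contains $H_1$ at $z$.

\smallskip
\noindent\emph{Case 2. $z$ lies outside $C$.}
Then $z$ is the middle vertex of a link. If a cap of this link had length two, replacing it by the link would give a longest cycle through $z$, contrary to the choice of $C$. So both caps have length at least three, and $B$ contains $H_2$ at $z$.
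\end{proof}

\section{The Minor Obstruction Set}
\label{section:obstruction}

\begin{THM}[Bodlaender, Kratsch, Kreuzen, Kwon and Ok~\cite{BKKKO}]\label{theorem:obstruction}
The graphs of special treewidth at most two are exactly the graphs that contain none of $K_4$, $D_3$, $S_3$, $G_1$, $G_2$, $G_3$ as a minor.
\end{THM}
\begin{proof}
One direction is Proposition~\ref{prop:necessary}. For the other, let $G$ have none of the six minors, and use induction on $\abs{V(G)}$. Decompositions of the components can be joined under a new root with an empty bag, so we may assume that $G$ is connected. If $G$ has at most two vertices or is $2$-connected, then it has pathwidth at most two, in the latter case by Proposition~\ref{prop:head}. So we may assume that the block tree of $G$ has two distinct leaf blocks $B_1$ and $B_2$. Let $z_1$ and $z_2$ be their cut vertices, which may coincide.

Suppose that $z_j$ is not a head vertex of $B_j$ for either $j$. Then neither block is a single edge, so by Proposition~\ref{prop:head}, each $B_j$ contains $H_1$ or $H_2$ at $z_j$. A path from $z_1$ to $z_2$ has no other vertex in $B_1\cup B_2$. Contracting it gives $G_1$, $G_2$ or $G_3$ as a minor, a contradiction.

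So we may assume that $B_1$ has a path decomposition of width at most two with $z_1$ in its first bag. By induction, $G-(V(B_1)\setminus\{z_1\})$ has a special tree decomposition of width at most two. Attach the path decomposition to it by making the first bag a child of the lowest bag containing $z_1$. The bags containing $z_1$ still form a vertical path, and so do those containing any other vertex. Thus $G$ has special treewidth at most two.
\end{proof}

The minimality of the six graphs can now be checked without going through their proper minors.

\begin{COR}
The class of graphs of special treewidth at most two is minor closed, and its minor obstruction set is $\{K_4,D_3,S_3,G_1,G_2,G_3\}$.
\end{COR}
\begin{proof}
By Theorem~\ref{theorem:obstruction}, it suffices to show that none of the six graphs is a proper minor of another. They are connected and have $6,9,9,16,16,16$ edges, and a proper minor of such a graph has fewer edges. So only $K_4$, $D_3$ and $S_3$ could occur as proper minors, and the last two only in some $G_i$. A $2$-connected minor is a minor of a block. The blocks of $G_i$ have eight edges, which rules out $D_3$ and $S_3$. As $K_4$ is cubic, a $K_4$ minor yields a subdivision of $K_4$, and hence four vertices of degree at least three. None of $D_3$, $S_3$, $H_1$, $H_2$ has four such vertices.
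\end{proof}

\section{Conclusions}
\label{section:conclusions}

We have derived the obstruction set for special treewidth two without first describing the graphs in the class. The description in~\cite{BKKKO} now comes as a by-product: the induction in Theorem~\ref{theorem:obstruction} builds every connected graph in the class by repeatedly attaching a block at one of its head vertices, which is the definition of a mamba tree. The proof also shows that a graph has a tame tree decomposition exactly when its special treewidth is at most two, since a graph with a tame tree decomposition has none of the six minors.

No relaxation that is inherited by minors can be exact in this way for a width $k\ge 3$, because those classes are not minor closed~\cite{BKKKO}. We have not considered the results of~\cite{BKKKO} on spaghetti, directed spaghetti and strongly chordal treewidth, as the proof given here does not need them.

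\end{document}
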